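\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs,mathpartir}
\newtheorem{assumption}{Assumption}
\newcommand{\cp}{\mathit{copy}}
\newcommand{\sm}{\mathit{sum}}
\newcommand{\req}{\mathit{eq}}
\newcommand{\ca}[1]{\langle #1\rangle}
\newcommand{\Tc}{\mathcal T_{\mathrm{cp}}}
\newcommand{\Ts}{\mathcal T_{\mathrm{cp}}^{\Sigma}}
\newcommand{\Tg}{\mathcal T_{\mathrm{cp}}^{\Gamma}}
\newcommand{\I}{\mathcal I}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rn}[1]{\textsf{#1}}

\begin{document}
\title{Satisfiability Modulo\\ Extensional Arrays with Range Copy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Programs and circuits fill, move and compare whole ranges of memory, and
verification conditions equate the resulting memories. Preiner, Niemetz and
Barrett recently showed how to decide array equality over finite index domains
in the presence of constant arrays. For range copies, the generic methods are
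quantifiers and exponential unrolling. In this paper, we show that the
quantifier-free theory of extensional arrays over bit-vector indices remains
NP-complete when it is extended with constant arrays, \texttt{memset},
\texttt{memcpy}, range comparison, and range sums and counts. Offsets and
lengths are symbolic, and nested arrays and uninterpreted functions are
allowed. We present the decision procedure as an abstract calculus. We then
determine exactly which pointwise operations on a fixed finite element sort can
be combined with range copy. Satisfiability is NP-complete if they have a
Pixley polymorphism, and $\Sigma_2^p$-hard otherwise. For Boolean elements we
give a full classification into NP-, $\Sigma_2^p$-, PSPACE-, EXP- and
NEXP-complete cases.
\end{abstract}

\section{Introduction}

Much of the memory traffic in software and hardware concerns ranges. C programs
call \texttt{memset}, \texttt{memcpy} and \texttt{memcmp}, DMA controllers move
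blocks, and smart contracts copy and hash slices of their input. When such
systems are encoded in Satisfiability Modulo Theories (SMT), offsets and
lengths become symbolic bit-vectors. Equivalence checks, invariants and hash
functions then lead to equalities between whole arrays. The extensional version
of McCarthy's theory of arrays~\cite{McC} has these equalities, but each of its
updates changes a single index.

Preiner, Niemetz and Barrett~\cite{PNB26} point out this lack of operations on
many indices and remedy it for initialization: they decide extensional constant
arrays over finite as well as infinite index domains. A constant array treats
all untouched indices alike, and their procedure relies on this. A range copy
has no such symmetry. Once an array is equated with a shifted copy of itself, a
short formula with $w$-bit indices can force a complicated pattern on $2^w$
cells, and a conflict may involve all of them. Axiomatizing the copy with
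quantifiers leads to a NEXP-complete logic~\cite{WHM}. To our knowledge, no
better upper bound has been given for extensional arrays with range copy.

In this paper, we show that extensional range operations are no harder than
bit-vector reasoning itself, and we locate the point where this stops being
true. Our \emph{contributions} are as follows.

\begin{itemize}
\item We give a calculus for extensional arrays with constant arrays, range
copy and range sums over bit-vector indices, and use it to prove that
satisfiability is \emph{NP-complete} (Theorem~\ref{thm:np}). There is no
acyclicity condition, and all index and element widths are part of the input.
\item We prove a \emph{dichotomy} for range copy with pointwise operations, such
as the \emph{map} operator of~\cite{MB}. For every finite set of relations on a
finite element sort, satisfiability is NP-complete if the set has a Pixley
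polymorphism and $\Sigma_2^p$-hard otherwise (Theorem~\ref{thm:dich}).
\item We determine the \emph{exact complexity} for every finite set of
pointwise Boolean relations (Theorem~\ref{thm:bool}) and for copying with any
fixed stride (Theorem~\ref{thm:stride}). For instance, range copy with
pointwise exclusive or is PSPACE-complete.
\end{itemize}

\paragraph{Related Work.}
Constant arrays go back to Stump et al.~\cite{SBDL}. De Moura and
Bj{\o}rner~\cite{MB} added pointwise maps. Raya and Kun\v{c}ak~\cite{RK} proved
NP bounds for pointwise constraints with cardinalities, and Herrmann and
R\"ummer~\cite{HR} studied constant arrays with sums. These logics cannot shift
an array. The array property fragment~\cite{BMS} expresses \texttt{memset}, but
forbids arithmetic on quantified indices. Wang and Appel~\cite{WA} add
concatenation over integer indices, and obtain decidability by restricting
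cyclic dependencies between shifts.

Falke, Merz and Sinz~\cite{FMS} decide \texttt{memset} and \texttt{memcpy}
without extensionality. Preiner, Niemetz and Biere~\cite{PNB15} represent these
operations as lambda terms and reduce them at the indices that are read. Frohn
and Giesl~\cite{FG} recently reported that solvers rarely succeed when lambda
terms cannot be reduced away.

We use the orbit counting algorithm of Agol, Hass and Thurston~\cite{AHT} from
computational topology as a subroutine. Plandowski and Rytter~\cite{PR} had
shown earlier that word equations with lengths given in binary are solvable in
polynomial time. For copies alone, our NP bound is a short step from these
results. Sums and pointwise operations need more: a description of \emph{all}
orbits, modeled on the parallel families of normal surface theory, and a new
reduction of the element domain. For sums we also use an exchange argument of
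Eisenbrand and Shmonin~\cite{ES}. Explicit constraint problems with a Pixley
polymorphism are known to be in logarithmic space~\cite{DL}, which here would
give only PSPACE.

Among the lower bounds, the NEXP-complete Boolean case is essentially the
result of Kov\'asznai, Fr\"ohlich and Biere~\cite{KFB} on bit-vectors with
binary widths. Our encodings for EXP and NEXP are the usual ones for
periodically specified problems~\cite{MHRS}. The $\Sigma_2^p$ bound adapts the
encoding of subset sums in compressed words~\cite{BKLPR,LL}. The PSPACE bound
for pointwise operations rests on an acyclic and unambiguous version of the
theorem of Fearnley and Jurdzi\'nski~\cite{FJ} on bounded one-counter automata,
which we prove using their idea of stacking registers in one counter.

\section{Preliminaries}

We work with quantifier-free formulas of many-sorted logic with
equality~$\approx$. The \emph{scalar} sorts are \textsf{Bool} and the
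bit-vector sorts. Scalar terms and formulas are built from constants of these
sorts with the Boolean and bit-vector operators of SMT-LIB. Bit-widths are
counted in unary, so satisfiability of scalar formulas is NP-complete. All
other numbers are written in binary.

We call the integers in $[0,N)$ \emph{cells}. A \emph{pairing} $(s,s',\ell)$
between the intervals of cells $[s,s+\ell)$ and $[s',s'+\ell)$ consists of an
edge from $s+k$ to $s'+k$ for each $0\le k<\ell$. Given a list of pairings, the
\emph{orbit} $O(x)$ is the connected component of cell $x$, with edge
directions ignored. The least cell of an orbit is its \emph{root}.

\begin{theorem}[Agol, Hass and Thurston]\label{thm:aht}
Given $N$ and a list of pairings, one can compute in polynomial time
(a)~the number of orbits, and (b)~the number $|O(x)\cap J|$ for any given cell
$x$ and interval $J$. This remains true if some pairings reverse their
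interval.
\end{theorem}

Part (a) is Theorem~12 of~\cite{AHT}. Part (b) is its weighted version,
Theorem~16, with the indicator functions of $\{x\}$ and $J$ as weights. By (b)
we can test whether two cells are connected, and find the root of $O(x)$ by
binary search.

Let $\Gamma$ be a set of relations on a finite set $D$. An operation on $D$
\emph{preserves} a relation if, applied coordinatewise to tuples of the
relation, it returns a tuple of the relation. A \emph{polymorphism} of $\Gamma$
preserves all its relations. An operation $f$ is \emph{idempotent} if
$f(x,\dots,x)=x$. A \emph{Maltsev} operation satisfies
\[ p(x,y,y)=p(y,y,x)=x , \]
and a \emph{Pixley} operation satisfies in addition $p(x,y,x)=x$. We refer
to~\cite{BS} for subalgebras, congruences and their basic properties.

\section{A Theory of Extensional Arrays with Range Copy}

An array sort $(\sigma\to\tau)$ has a bit-vector index sort $\sigma$, whose
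width we denote by $w$. Its element sort $\tau$ is scalar or is itself an array
sort. It is interpreted as the set of all functions from $\sigma$ to $\tau$, so
array equality is extensional. Following~\cite{PNB26}, we write $a[i]$ for a
read and $\ca u$ for the constant array with element $u$. Formulas may contain
\emph{ite} terms and uninterpreted functions of any sorts.

\subsection{Axiomatization}

Theory $\Tc$ has one further operator. For arrays $a,b$ of the same sort, it
overwrites $n$ cells of $a$, starting at $i$, with the cells of $b$ starting
at $j$:
\begin{equation}\tag{copy}\label{ax:copy}
\cp(a,i,b,j,n)[k]\approx\mathit{ite}\bigl(k-i<n,\ b[j+(k-i)],\ a[k]\bigr).
\end{equation}
Index arithmetic is modulo $2^w$ and the comparison is unsigned. The term
$\cp(a,i,\ca u,0,n)$ is \texttt{memset}, and for $n=1$ it is the usual write.
Equality of two ranges is expressed by
\[ \req(a,i,b,j,n)\ :\equiv\ a\approx\cp(a,i,b,j,n). \]
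The hash of a slice is $h(\cp(\ca0,0,a,i,n),n)$ for an uninterpreted $h$.

We study two separate extensions. Theory $\Ts$ adds \emph{range sums}. If $a$
has scalar elements and $t(x)$ is a scalar term of width $d$, which may contain
constants besides its variable $x$, then
\begin{equation}\tag{sum}
\sm_t(a,i,n)=\sum_{0\le k<n}t(a[i+k])\ \bmod 2^d .
\end{equation}
With $t(x)=\mathit{ite}(\psi(x),1,0)$ and $d=w$, this counts the elements of a
range that satisfy $\psi$. Hence $\Ts$ can state that all elements of a range
have a property, and it can specify \texttt{strlen}, \texttt{memchr} and
additive checksums.

For theory $\Tg$, fix a finite element sort $D$ and a finite set $\Gamma$ of
relations on $D$. Sort $D$ may be \textsf{Bool}, the bit-vectors of one fixed
width, or an enumeration sort, which we then count as scalar. The theory adds
to $\Tc$ a \emph{pointwise} predicate for each $R\in\Gamma$:
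\begin{equation}\tag{lift}
R^{\uparrow}(a_1,\dots,a_r)\iff\forall k.\ (a_1[k],\dots,a_r[k])\in R .
\end{equation}
If $R$ is the graph of a function $f$, this gives $\mathit{map}_f$.

\subsection{Infinite vs.\ Finite Index Domains}

For constant arrays, finite index domains are the more delicate
case~\cite{PNB26}. With range copy, finiteness is what makes a decision
procedure possible. For integer indices, read the condition in~\eqref{ax:copy}
as $i\le k<i+n$.

\begin{proposition}
With integer indices, linear arithmetic and Boolean elements, satisfiability
for extensional arrays with range copy is undecidable.
\end{proposition}
\begin{proof}
Gambhir~\cite[Theorem~5]{Gam} proved that satisfiability of conjunctions of
word equations and length equalities over two letters is undecidable.
(See~\cite{MS} for another proof and for an announcement by Li.) Represent a
word $x$ by an array $a_x$ and a length $n_x\ge0$. A letter fixes $n_x=1$ and
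$a_x[0]$. An equation $x=yz$ becomes
$n_x\approx n_y+n_z\wedge\req(a_x,0,a_y,0,n_y)\wedge\req(a_x,n_y,a_z,0,n_z)$.
Longer equations are split using fresh variables, and length equalities are
linear constraints on the $n_x$. \qed
\end{proof}

Over bit-vectors the theory is decidable by unrolling. The difficulty is that
following reads from index to index can take exponentially long.

\begin{example}
The formula $\req(a,1,a,0,n)\wedge a[0]\not\approx a[n]$ is unsatisfiable, since
its first conjunct says that $a[k]\approx a[k-1]$ for $1\le k\le n$. If one of
these $n$ instances is dropped, an array that changes its value at that $k$
satisfies the rest. For $n=2^w-1$, a refutation by instances at concrete
indices therefore needs $2^w-1$ of them. \qed
\end{example}

\section{Calculus}

We first give a base calculus for $\Ts$ and then extend it with one rule
for~$\Tg$. Both work on the following normal form.

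\begin{assumption}
The input is a set $A_0$ of scalar formulas together with implications
$g\Rightarrow\alpha$. Each \emph{guard} $g$ is a Boolean constant, and each
\emph{atom} $\alpha$ has one of the forms
\begin{gather*}
u\approx a[i],\qquad a\approx\ca u,\qquad a\approx b,\qquad
a\approx\cp(b,i,c,j,n),\\
s\approx\sm_t(a,i,n),\qquad R^{\uparrow}(a_1,\dots,a_r),
\end{gather*}
where all arguments are uninterpreted constants.
\end{assumption}

An equisatisfiable input of this form is computable in polynomial time. Name
subterms by fresh constants, remove uninterpreted functions by Ackermann's
reduction, and replace \emph{ite} on arrays by conditional equalities. Replace
each array equality $a\approx b$ in the Boolean structure by a fresh guard $g$.
Add $g\Rightarrow a\approx b$ and
$\neg g\Rightarrow a[k_1]\cdots[k_e]\not\approx b[k_1]\cdots[k_e]$, where the
fresh indices lead down to a scalar sort, and name the new reads. Treat
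$R^{\uparrow}$ in the same way, with one fresh index as the witness for its
negation. Defining equations get a guard that $A_0$ asserts.

\begin{definition}[Layout]
The \emph{control constants} are the guards and the constants in the positions
$i,j,n$ of atoms. For $\Tg$ they also include all input constants of sort $D$.
A \emph{layout} $\lambda$ assigns a value to each control constant, and
$\rho_\lambda$ is the conjunction of the corresponding equations. We write
$P_\lambda$ for the set of atoms whose guard is true in $\lambda$, and
$\lambda_\I$ for the layout given by an interpretation $\I$ of the scalar
constants. \qed
\end{definition}

\begin{definition}[Configuration]
A configuration is \rn{sat}, \rn{unsat}, or a tuple
$\langle A,\Lambda,\lambda,P\rangle$. Here $A$ is a set of scalar formulas,
$\Lambda$ is the set of layouts already treated, $\lambda$ is the current layout
or \rn{none}, and $P$ is a set of atoms and scalar formulas. Derivations start
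from $\langle A_0,\emptyset,\rn{none},\emptyset\rangle$. \qed
\end{definition}

\subsection{Base Calculus}

Figure~\ref{fig:rules} shows the rules, in the guarded assignment style
of~\cite{PNB26}. Rule \rn{Interp} picks a layout. Rule \rn{Elim} then removes
the arrays, one sort at a time and from the outside in. Rule \rn{Learn} records
the remaining scalar formula as a lemma.

\begin{figure}[t]
\begin{mathpar}
\rn{Interp}\ \inferrule{\lambda=\rn{none}\\ \I\models A\\ \lambda_\I\notin\Lambda}
{\lambda:=\lambda_\I\\ P:=P_{\lambda_\I}}
\and
\rn{Elim}\ \inferrule{Q\text{ is a top layer of }P\text{ without pointwise atoms}}
{P:=(P\setminus Q)\cup E(Q)}
\and
\rn{Learn}\ \inferrule{\lambda\ne\rn{none}\\ P\text{ contains no array}}
{A:=A\cup\{\rho_\lambda\Rightarrow\textstyle\bigwedge P\}\\
 \Lambda:=\Lambda\cup\{\lambda\}\\ (\lambda,P):=(\rn{none},\emptyset)}
\and
\rn{Sat}\ \inferrule{\I\models A\\ \lambda_\I\in\Lambda}{\rn{sat}}
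\and
\rn{Conf}\ \inferrule{A\models\bot}{\rn{unsat}}
\and
\rn{Lift}\ \inferrule{Q\text{ is a top layer of }P\text{ with a pointwise atom}}
{P:=(P\setminus Q)\cup\{\mathit{solvable}_\lambda(Q)\}}
\end{mathpar}
\caption{The rules of the calculus. Rule \rn{Lift} is needed only for $\Tg$.}
\label{fig:rules}
\end{figure}

Choose an array sort $(\sigma\to\tau)$ of maximal nesting depth among the
constants in $P$. The set $Q$ of atoms in $P$ that contain a constant of this
sort is a \emph{top layer}. By maximality, these constants do not occur as
elements of other arrays in $P$. Allocate a block of $2^w$ consecutive cells
for each of them. Allocate a block of one cell for each \emph{element
constant}, that is, each $u$ in an atom $u\approx a[i]$ or $a\approx\ca u$
of~$Q$.

Under the current layout, each atom of the first four forms says that the ends
of certain edges hold equal values. A read and an array equality give one
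pairing each. Atom $a\approx\ca u$ pairs $u$ with the first cell of $a$, and
each cell of $a$ with the next. A copy gives at most four pairings, obtained by
cutting the index domain at $i$, $i+n$ and $i-j$ modulo $2^w$.

There may be exponentially many orbits, each of exponential size. They come,
however, in a few families of parallel orbits.

\begin{lemma}[Runs]\label{lem:runs}
Suppose we are given pairings on $[0,N)$ and $M$ \emph{marked} intervals, which
include $[0,N)$ and both intervals of every pairing. In polynomial time one can
partition the set of roots into at most $2M$ intervals, called \emph{runs},
with the following property. If $r$ and $r+1$ lie in the same run, then
$O(r+1)=O(r)+1$, and each $y\in O(r)$ lies in the same marked intervals as
$y+1$.
\end{lemma}

We apply the lemma with all blocks and all summation ranges marked as well. A
range that wraps around is split into two intervals. Let run $h$ have $\mu_h$
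roots, and let $O_h$ be the orbit of its last root. Let $W$ be the total width
of the sum atoms in $Q$. For each run $h$ and $1\le l\le 2W+1$, take a fresh
constant $y_{hl}$ of sort $\tau$ and a fresh bit-vector constant $m_{hl}$ wide
enough to hold $\mu_h$. The intended meaning is that $m_{hl}$ orbits of run $h$
hold the value $y_{hl}$. The set $E(Q)$ consists of
\begin{align*}
&\textstyle\sum_l m_{hl}\approx\mu_h
 &&\text{for each run $h$, computed without overflow,}\\
&y_{hl}\approx u
 &&\text{for all $l$, if the cell of $u$ lies in $O_h$,}\\
&s\approx\textstyle\sum_{h,l}|O_h\cap J|\cdot m_{hl}\cdot t(y_{hl})
 &&\text{for each $s\approx\sm_t(a,i,n)$ in $Q$ with range $J$.}
\end{align*}
The last sum is taken modulo $2^d$, where $d$ is the width of $t$.

\begin{example}
Let $w=32$, and suppose that under the current layout $Q$ consists of
\[
\req(a,3,a,0,3\cdot2^{30}-3),\quad u\approx a[1],\quad v\approx a[1000],\quad
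s\approx\sm_t(a,0,3\cdot2^{30}).
\]
The first $3\cdot2^{30}$ cells of $a$ fall into three orbits, one of which also
contains the cells of $u$ and $v$. The other $2^{30}$ cells are singleton
orbits and form one run. After simplification, $E(Q)$ says that $u\approx v$
and $s\approx2^{30}\cdot(t(y)+t(u)+t(y'))$ for fresh $y$ and $y'$. \qed
\end{example}

\subsection{Pointwise Extension}

\begin{definition}[Interval System]
An \emph{interval system} has a variable $x_k$ for each cell $k\in[0,N)$ and a
list of constraints $R(s_1,\dots,s_r;\ell)$ with $\ell\ge1$. Such a constraint
requires $(x_{s_1+k},\dots,x_{s_r+k})\in R$ for all $0\le k<\ell$. The system is
\emph{over $\Gamma$} if the variables range over $D$ and each $R$ is in
$\Gamma$, is equality, or is a singleton subset of $D$. \qed
\end{definition}

In $\Tg$ the layout fixes all element constants of sort $D$. A top layer $Q$
with a pointwise atom is therefore an interval system over $\Gamma$. Rule
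\rn{Lift} replaces it by $\mathit{solvable}_\lambda(Q)$, which is $\top$ if the
system has a solution and $\bot$ otherwise. Although the system has
exponentially many variables, we have the following.

\begin{theorem}[Interval Systems]\label{thm:pixley}
If the fixed set $\Gamma$ has a Pixley polymorphism, then solvability of
interval systems over $\Gamma$ is decidable in polynomial time.
\end{theorem}

The algorithm shrinks the domains in $|D|-1$ rounds. In each round, every
constraint is first made binary. It is then either a bijection between two
domains of maximal size, or it factors through a smaller domain. We contract
the bijections along their orbits and replace each variable by its images in
smaller domains. Lemma~\ref{lem:runs} ensures that the conditions left at the
roots form a short list of interval constraints.

\subsection{Correctness}

The proofs of Lemma~\ref{lem:runs}, Theorem~\ref{thm:pixley} and all remaining
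theorems are in the appendix.

\begin{theorem}[Refutational and Satisfiability Soundness]\label{thm:sound}
If a derivation ends in \rn{unsat}, the input is unsatisfiable. If it ends in
\rn{sat}, the input is satisfiable.
\end{theorem}

\begin{theorem}[Termination]\label{thm:term}
Every derivation is finite, and every maximal one ends in \rn{sat} or
\rn{unsat}. A satisfiable input has a derivation of \rn{sat} that applies
\rn{Interp} once. Apart from evaluating $\mathit{solvable}_\lambda$, the lemma
for a given layout is computed in polynomial time.
\end{theorem}

\section{Complexity}

\begin{theorem}[Range Operations]\label{thm:np}
Satisfiability in $\Tc$ and in $\Ts$ is NP-complete.
\end{theorem}

In particular, both theories have polynomial-time equisatisfiable translations
to propositional logic. Unless $\mathrm{NP}=\mathrm{coNP}$, the next theorem
says exactly which pointwise extensions of $\Tc$ have such a translation.

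\begin{theorem}[Dichotomy]\label{thm:dich}
Let $\Gamma$ be a finite set of relations on a finite sort~$D$. If $\Gamma$ has
a Pixley polymorphism, satisfiability in $\Tg$ is NP-complete. Otherwise it is
$\Sigma_2^p$-hard. If $\Gamma$ has a Maltsev polymorphism but no Pixley
polymorphism, it is PSPACE-hard.
\end{theorem}

\begin{example}
Let $D$ be the sort of bytes. The operation that returns $z$ if $x=y$, and $x$
otherwise, is a Pixley operation. It preserves all subsets of $D$ and the
graphs of all permutations. So negation, adding a literal, exclusive or with a
literal, bijective S-boxes and unary predicates can be used together within NP.

Applying the Boolean version of this operation to each bit gives a second
Pixley operation. It preserves the graph of every function whose output bits
are fixed bits, input bits or negated input bits. So masks, shifts and
rotations by literals, and packing bits from several arrays form a second
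family within NP.

The graph of addition or exclusive or of \emph{two} bytes is preserved by the
Maltsev operation $x-y+z$ of the respective group. It is not determined by its
binary projections, so it has no Pixley polymorphism (see the proof of
Theorem~\ref{thm:pixley}). Either operation makes the theory PSPACE-hard. \qed
\end{example}

\begin{theorem}[Boolean Elements]\label{thm:bool}
For $D=\mathsf{Bool}$, satisfiability in $\Tg$ is complete for the class in the
first line of Table~\ref{tab:bool} that applies to $\Gamma$.
\end{theorem}

\begin{table}[t]
\centering
\caption{Range copy with pointwise Boolean relations.}
\label{tab:bool}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\toprule
& $\Gamma$ is preserved by one of & Class & Example\\
\midrule
1 & the Pixley operation & NP & $\mathit{map}_\neg$\\
2 & $x\vee(y\wedge\neg z)$, $x\wedge(y\vee\neg z)$ & $\Sigma_2^p$ & disjointness\\
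3 & $x\oplus y\oplus z$, majority, $x\vee(y\wedge z)$, $x\wedge(y\vee z)$
  & PSPACE & $\mathit{map}_\oplus$; inclusion\\
4 & $x\wedge y$, $x\vee y$ & EXP & $\mathit{map}_\wedge$\\
5 & (no condition) & NEXP & $\mathit{map}_{\mathrm{nand}}$\\
\bottomrule
\end{tabular}
\end{table}

There is a similar boundary for indices. For a fixed integer $\kappa$, define
$\cp_\kappa$ by replacing $b[j+(k-i)]$ with $b[j+\kappa(k-i)]$
in~\eqref{ax:copy}. Stride $-1$ reverses a range, and stride $2$ arises when an
array of bytes is read as an array of 16-bit words.

\begin{theorem}[Strides]\label{thm:stride}
Satisfiability in $\Tc$ extended with $\cp_\kappa$ is NP-complete for
$|\kappa|\le1$ and PSPACE-complete for $|\kappa|\ge2$.
\end{theorem}

\section{Conclusion}

Over bit-vector indices, extensional arrays remain in NP when they are extended
with operations that fill, copy, compare and sum ranges. Unless
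$\mathrm{NP}=\mathrm{coNP}$, range copy with pointwise operations stays in NP
exactly when these operations have a Pixley polymorphism.

We have not implemented the calculus. Each lemma applies to a single layout,
and a practical solver would have to generalize it to many layouts. The
constants in Theorem~\ref{thm:pixley} also grow quickly with $|D|$. On the
theoretical side, the exact complexity of the hard cases for $|D|>2$ remains
open.

\appendix
\section*{Appendix}

We first prove the correctness of the calculus and the upper bounds that follow
from it. We then turn to the lower bounds.

\subsection*{Runs and Elimination}

\begin{proof}[of Lemma~\ref{lem:runs}]
Call a cell $y$ \emph{special} if some marked interval contains exactly one of
$y$ and $y+1$. There are at most $2M$ special cells, and $N-1$ is one of them.
Using Theorem~\ref{thm:aht}(b), compute the roots $e_1<\dots<e_q$ of their
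orbits.

Let $r$ be any other root. Each $y\in O(r)$ lies in the same marked intervals as
$y+1$. So a pairing, traversed in either direction, applies to $y$ if and only
if it applies to $y+1$. If it takes $y$ to $y'$, it takes $y+1$ to $y'+1$. Hence
$O(r)+1$ is connected and closed under edges. It is therefore an orbit, with
root $r+1$.

It follows that no root exceeds $e_q$, and that the roots in $(e_{h-1},e_h]$
form an interval ending in $e_h$, where $e_0=-1$. These intervals are the runs,
and they have the stated property. Run $h$ has length
$\nu(e_h)-\nu(e_{h-1})$, where $\nu(y)$ is the number of roots that are at most
$y$. For $y\ge0$, adding the pairing $(0,1,y)$ merges exactly the $\nu(y)$
orbits that meet $[0,y]$. So Theorem~\ref{thm:aht}(a), applied with and without
this pairing, yields $\nu(y)$. \qed
\end{proof}

\begin{lemma}\label{lem:elim}
Let $Q$ be a top layer for sort $(\sigma\to\tau)$ without pointwise atoms. Fix
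values, consistent with the current layout, for its constants of all other
sorts. Then $Q$ holds for some values of the arrays of sort $(\sigma\to\tau)$ if
and only if $E(Q)$ holds for some values of its fresh constants.
\end{lemma}
\begin{proof}
The solutions of the atoms other than sums correspond to the maps
$\mathit{val}$ from orbits to $\tau$ that give the orbit of each element
constant $u$ the value of $u$. By Lemma~\ref{lem:runs}, all orbits of a run meet
a marked interval in the same number of cells. This has two consequences.
First, the cell of $u$ is a marked interval, so its orbit is alone in its run.
Second, a sum with range $J$ evaluates to
\[ \sum_h|O_h\cap J|\sum_{O\text{ in run }h}t(\mathit{val}(O)). \]
If $E(Q)$ holds, we thus obtain a solution of $Q$ by giving the value $y_{hl}$
to $m_{hl}$ orbits of run $h$.

Conversely, let $\mathit{val}$ solve $Q$. Let $T(y)$ be the vector of the values
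$t(y)$ over all sum atoms. It lies in an abelian group with $2^W$ elements.
Consider the multiset of values in one run, and suppose it has $k\ge2W+2$
distinct members. Then $2^{k-W}\ge2^{k/2+1}>k+1$. So two different sets $X,Y$ of
members have the same size and the same sum of $T$. After removing their common
members, they are disjoint and nonempty. Let $\delta$ be the least multiplicity
in $X$. Decrease all multiplicities in $X$ by $\delta$ and increase those in $Y$
by $\delta$. This preserves the size of the multiset and its sum of $T$, and it
removes a member.

Repeating this leaves at most $2W+1$ distinct values in each run, and does not
affect runs with a single orbit. Take these values and their multiplicities as
the $y_{hl}$ and $m_{hl}$. Fill unused positions with a repeated value of
multiplicity zero. Then $E(Q)$ holds. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sound}]
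While the current layout is $\lambda$, the following invariant holds. An
interpretation of the scalar input constants that satisfies $\rho_\lambda$
extends to a model of $P$ if and only if it extends to a model of $P_\lambda$.
Indeed, the arrays removed with a top layer $Q$ do not occur in $P\setminus Q$.
So \rn{Elim} preserves the invariant by Lemma~\ref{lem:elim}, and \rn{Lift}
preserves it by definition.

Different lemmas have different fresh constants. Hence the scalar part of a
model of the input extends to a model of $A$ in every configuration, and
\rn{Conf} never applies to a satisfiable input. If \rn{Sat} applies with $\I$,
then $\I$ satisfies $A_0$ and the conclusion of the lemma for $\lambda_\I$. By
the invariant, there are array values that satisfy $P_{\lambda_\I}$. All other
atoms have false guards, so the input is satisfied. \qed
\end{proof}

\begin{proof}[of Theorems~\ref{thm:term} and~\ref{thm:np}]
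Each application of \rn{Elim} or \rn{Lift} removes a sort of maximal depth from
$P$, and introduces only constants of its element sort or of scalar sorts. So
there are polynomially many applications per layout. If $\tau$ is an array
sort, then $W=0$, and $E(Q)$ contains one array equality per element constant
of $Q$. Element constants come from input atoms, so the total number of new
atoms is at most the number of input atoms. Every top layer thus has polynomial
size, and $E(Q)$ is computed in polynomial time by Lemma~\ref{lem:runs} and
Theorem~\ref{thm:aht}(b).

There are finitely many layouts, and each is chosen at most once, so
derivations are finite. If $\lambda=\rn{none}$, one of \rn{Interp}, \rn{Sat} and
\rn{Conf} applies. Otherwise one of \rn{Elim}, \rn{Lift} and \rn{Learn}
applies. Given a model of the input, apply \rn{Interp} to its scalar part and
continue up to \rn{Learn}. By the invariant above, \rn{Sat} then applies.

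For $\Ts$, and hence for $\Tc$, this is an NP algorithm that guesses the two
interpretations. NP-hardness holds already for scalar formulas. \qed
\end{proof}

\subsection*{Interval Systems with a Pixley Polymorphism}

\begin{proof}[of Theorem~\ref{thm:pixley}]
In this proof, an \emph{algebra} is a nonempty finite set with a Pixley
operation $p$. A \emph{system of level $m$} is an interval system whose cells
are divided into a list of intervals, the blocks. Each block carries an algebra
with at most $m$ elements, and the variable of cell $x$ ranges over the algebra
$S_x$ of its block. Each interval of a constraint lies in one block. Each
relation is given as a table and is closed under $p$, applied coordinatewise.

Pixley operations are idempotent and so preserve singletons. An interval system
over $\Gamma$ is therefore a system of level $|D|$. A system with an empty
relation is unsolvable, and any other system of level 1 is solvable. Since
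$|D|$ is fixed, it suffices to reduce level $m$ to level $m-1$ in polynomial
time for each fixed $m\ge2$. We assume that no relation is empty.

\smallskip\noindent\emph{Binary constraints.}
The term $p(x,p(x,y,z),z)$ is a majority operation. By the Baker--Pixley
theorem~\cite{BP}, a relation closed under a majority operation is the
conjunction of its binary projections. We may thus assume that all constraints
are binary, writing unary ones with a repeated argument.

Let $R\subseteq S\times S'$ be one of the relations. If it contains $(a,b)$,
$(a',b)$ and $(a',b')$, then applying $p$ shows that it contains $(a,b')$. So
$R$ is a union of rectangles with pairwise disjoint sides. Having a common
neighbor in $R$ is then a congruence on the first projection of $R$. If $H$ is
the quotient, we obtain
\[ R=\{(a,b): a\in\dom f,\ b\in\dom g,\ f(a)=g(b)\} \]
for homomorphisms $f$ and $g$ from subalgebras of $S$ and $S'$ onto $H$. If
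$|H|=m$, then $R$ is the graph of an isomorphism $\pi\colon S\to S'$, and we
call the constraint a \emph{link}. Otherwise we call it \emph{small}.

A \emph{view} of $S$ is a homomorphism $f$ from a subalgebra of $S$ to an
algebra $H_f$ on $\{1,\dots,j\}$ with $j<m$. The target $H_f$ is part of the
view. The number of views of $S$ is bounded in terms of $m$. For each small
constraint, fix a representation as above by views with $H_f=H_g$. If the
constraint relates cells $x$ and $y$, we call the pairs $(x,f)$ and $(y,g)$
\emph{used}.

\smallskip\noindent\emph{Conditions at the roots.}
Regard the links as pairings whose edges are labeled with their isomorphisms.
Orbits and roots refer to these pairings only. A walk from $x$ to $y$ defines
an isomorphism $S_x\to S_y$, where an edge traversed backwards contributes its
inverse. For a root $r$, let $F_r$ be the set of elements of $S_r$ that are
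fixed by all closed walks at $r$. This set is closed under $p$. A value at $r$
extends to a solution of the links on $O(r)$ if and only if it lies in $F_r$,
and the extension is unique.

The \emph{view graph} has a vertex $(x,f)$ for each cell $x$ and each view $f$
of $S_x$. For each link edge from $x$ to $y$ with label $\pi$, and each view $g$
of $S_y$, it has an edge between $(x,g\circ\pi)$ and $(y,g)$. A vertex is
\emph{live} if it is connected to a used vertex. For a root $r$, let $L_r$ be
the set of views $f$ such that $(r,f)$ is live, and put
\[ T_r=\Bigl\{(f(a))_{f\in L_r}: a\in F_r\cap\bigcap_{f\in L_r}\dom f\Bigr\}. \]
This relation is the homomorphic image of a set closed under $p$, so it is
closed under $p$. If $L_r$ is empty, $T_r$ is the truth value of
$F_r\ne\emptyset$.

\smallskip\noindent\emph{The new system.}
It has a variable $z_{x,f}\in H_f$ for each vertex of the view graph, and the
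following constraints:
\begin{enumerate}
\item $z_{x,g\circ\pi}=z_{y,g}$ for each edge of the view graph;
\item $z_{x,f}=z_{y,g}$ whenever a small constraint with views $f,g$ relates $x$
and $y$;
\item $(z_{r,f})_{f\in L_r}\in T_r$ for each root $r$.
\end{enumerate}

Let $\mathit{val}$ solve the old system. Then $\mathit{val}(x)\in\dom f$ for each
used vertex $(x,f)$. This property is preserved in both directions along edges
of the view graph, so it holds for all live vertices. Put
$z_{x,f}=f(\mathit{val}(x))$ if $(x,f)$ is live, and $z_{x,f}=1$ otherwise. The
two ends of an edge are both live or both not live, so (1) holds. Condition (2)
holds since $\mathit{val}$ satisfies the small constraints. Condition (3) holds
with $a=\mathit{val}(r)$.

Conversely, let $z$ solve the new system. For each root $r$, choose an element
$a_r$ that witnesses (3). Extend these values along the links to an assignment
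$\mathit{val}$, which is possible because $a_r\in F_r$. Let $(x,f)$ be used, and
let $\pi$ be the isomorphism of a walk to $x$ from its root $r$. Then
$(r,f\circ\pi)$ is connected to $(x,f)$ and hence live. Thus
$\mathit{val}(x)=\pi(a_r)$ lies in $\dom f$, and by (3) and (1),
\[ f(\mathit{val}(x))=z_{r,f\circ\pi}=z_{x,f}. \]
By (2), $\mathit{val}$ satisfies the small constraints as well.

\smallskip\noindent\emph{Running time.}
Lay out the new variables with one copy of each old block per view. Then (1)
and (2) take a bounded number of interval constraints per old constraint. For
(3), apply Lemma~\ref{lem:runs} to the links, marking also the blocks and the
intervals of the small constraints. If $r$ and $r+1$ lie in one run, the shift
by one maps $O(r)$ onto $O(r+1)$ and preserves algebras, labeled edges and used
pairs. So $F_r$, $L_r$ and $T_r$ are constant on each run, and (3) is one
interval constraint or one truth value per run.

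It remains to compute $F_r$ and $L_r$ for one root of each run. The view graph
is given by pairings, and its used vertices are given by intervals. So
Theorem~\ref{thm:aht}(b) yields $L_r$. The graph on the pairs $(x,a)$ with
$a\in S_x$, which has an edge between $(x,a)$ and $(y,\pi(a))$ for each link
edge, is also given by pairings. We have $a\in F_r$ if and only if $(r,a)$ is
connected to no $(r,a')$ with $a'\ne a$. So the same theorem yields $F_r$. We
reject if some truth value in (3) is false. Otherwise we have constructed an
equisatisfiable system of level $m-1$ in polynomial time. \qed
\end{proof}

\subsection*{Lower Bounds}

Call a nonempty relation \emph{invariant} if all idempotent polymorphisms of
$\Gamma$ preserve it. We regard a relation on $D^e$ as a relation on $D$, and
an array over $D^e$ as $e$ arrays over $D$.

\begin{lemma}\label{lem:def}
For each invariant $R$, the condition that
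$(a_1[s_1+k],\dots,a_r[s_r+k])\in R$ for all $0\le k<\ell$ can be expressed in
$\Tg$ with a fixed number of atoms and fresh arrays.
\end{lemma}
\begin{proof}
By Geiger's theorem~\cite{Gei}, $R$ is definable from $\Gamma$, equality and
singletons by conjunction and existential quantification. Replacing variables
by arrays, and singletons by constant arrays, defines $R^{\uparrow}$. Choose
$(d_1,\dots,d_r)\in R$ and apply $R^{\uparrow}$ to the arrays
$\cp(\ca{d_h},0,a_h,s_h,\ell)$. \qed
\end{proof}

In all reductions, the index width is a polynomial large enough to avoid
overflow.

\begin{lemma}\label{lem:sigma}
If $\Gamma$ has no Maltsev polymorphism, satisfiability in $\Tg$ is
$\Sigma_2^p$-hard.
\end{lemma}
\begin{proof}
Let $\mathbf1,\mathbf0\in D^{D^2}$ be the two binary projections. Let $R$
consist of the pairs
$\bigl(f(\mathbf1,\mathbf0,\mathbf0),f(\mathbf0,\mathbf0,\mathbf1)\bigr)$, where
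$f$ ranges over the ternary idempotent polymorphisms. Then $R$ is invariant.
The three projections show that it contains $(\mathbf1,\mathbf0)$,
$(\mathbf0,\mathbf0)$ and $(\mathbf0,\mathbf1)$. It does not contain
$(\mathbf1,\mathbf1)$, because the corresponding $f$ would be a Maltsev
operation.

The following problem is $\Sigma_2^p$-complete~\cite{BKLPR}. Given
$u\in\mathbb N^m$, $v\in\mathbb N^n$ and $c\in\mathbb N$, is there
$\xi\in\{0,1\}^m$ such that $u\cdot\xi+v\cdot\eta\ne c$ for all
$\eta\in\{0,1\}^n$? Put $M=1+\sum_hv_h$. If $c<\sum_hu_h$ or $c\ge M$, the
answer is yes. Otherwise $c-u\cdot\xi\in[0,M)$ for every $\xi$. We represent
$\xi$ by scalar constants.

We define arrays $U$ and $V$ with entries $\mathbf0$ and $\mathbf1$ on $2^n$
consecutive rows of length $M$. The first row of $U$ has a single $\mathbf1$, in
column $c-u\cdot\xi$, and one range equality gives $U$ the period $M$. The first
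row of $V$ has a single $\mathbf1$, in column $0$. For $h=1,\dots,n$, suppose
the first $L=2^{h-1}M$ cells of $V$ are defined. Set the next $v_h$ cells to
$\mathbf0$, and equate the following $L-v_h$ cells with the first $L-v_h$. This
repeats all earlier rows with their $\mathbf1$ moved $v_h$ columns to the
right. In the end, $V$ has one row for each $\eta$, with a single $\mathbf1$ in
column $v\cdot\eta$.

By Lemma~\ref{lem:def}, we can require $(U[k],V[k])\in R$ for all $k<2^nM$. This
holds if and only if $v\cdot\eta\ne c-u\cdot\xi$ for all $\eta$. \qed
\end{proof}

For the Maltsev case we need hard reachability instances in which paths can be
counted without cancellation. Here we use the directions of the edges.

\begin{lemma}\label{lem:dag}
For each language in PSPACE, one can compute from an input, in polynomial time,
a list of pairings, a source cell and a target cell with the following
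properties. The directed graph of the pairings is acyclic. It has exactly one
path from source to target if the input is in the language, and none otherwise.
\end{lemma}
\begin{proof}
A deterministic machine for the language yields a polynomially large $n\ge1$, a
map $F$ on the words of length $n$ over a fixed alphabet, and words
$c_{\mathrm{in}}$ and $c_{\mathrm{acc}}$, such that the input is accepted if and
only if $F^{2^n}(c_{\mathrm{in}})=c_{\mathrm{acc}}$. Each letter of $F(c)$ is
determined by the letter of $c$ in the same position and its neighbors. We
read words as numbers in $[0,G)$, where $G$ is the number of words.

\smallskip\noindent\emph{Registers.}
Put $B=2^{n+4}G$. We use integer registers
$q_0,Z_0,q_1,Z_1,\dots,q_n,Z_n,Z_{n+1}$, with weights $B^{2n+2},\dots,B,1$ in
this order. The \emph{code} of a vector of register values is its weighted sum.
Let $W_j$ be the weight of $q_j$. Call a vector \emph{short} if its entries have
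absolute value at most $B/8$. For the code $z$ of a short vector and any
register weight $\omega$, summing a geometric series gives
\begin{equation}\tag{$*$}
\begin{aligned}
|z|&\le\omega/7&&\text{if all registers of weight at least $\omega$ are zero,}\\
|z|&\ge6\omega/7&&\text{otherwise.}
\end{aligned}
\end{equation}

\smallskip\noindent\emph{The graph.}
Consider an automaton with one counter $z\in[-B^{2n+3},B^{2n+3}]$. Adding to a
register means adding the corresponding multiple of its weight to $z$. The
automaton works in rounds and guesses a \emph{level} $j\in\{0,\dots,n\}$ for
each. Let $j'$ be the level of the previous round, with $j'=n+1$ at the start. A
round has four steps.
\begin{enumerate}
\item Guess a word $c$, subtract $c$ from $Z_{j'}$, and add $F(c)$ to $Z_j$.
\item Subtract $1$ from each of $q_0,\dots,q_{j-1}$.
\item Test that $|z|\le W_j/4$.
\item Add $1$ to $q_j$, and stop if $j=n$.
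\end{enumerate}
Step 1 proceeds letter by letter and remembers the position and the last two
letters. This needs polynomially many control states, and each $c$ corresponds
to exactly one sequence of transitions. Take one block of cells per control
state, with one cell per counter value. A transition tests that the counter
lies in an interval and adds a constant, so it is a pairing.

The source is the start state with the code of $Z_{n+1}=c_{\mathrm{in}}$. The
target is the stop state with the code of $q_n=1$, $Z_n=c_{\mathrm{acc}}$. All
other registers are zero in both. A round changes each register by at most $G$.

\smallskip\noindent\emph{Acyclicity.}
A cycle would give a walk with $2^{n+1}$ consecutive tests. If any two equal
terms of a sequence over $\{0,\dots,n\}$ are separated by a larger one, then by
induction the sequence has length less than $2^{n+1}$. So two of these tests
have the same level $j$, with only smaller levels in between. The register
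changes between them form a short vector whose $q_j$-entry is $1$. By $(*)$,
the counter changes by at least $6W_j/7$. This is impossible, since both tests
require $|z|\le W_j/4$.

\smallskip\noindent\emph{Paths from the source.}
During the first $2^n$ rounds the register vector is short. By $(*)$, step 3
then tests exactly that $q_0,\dots,q_j$ and $Z_0,\dots,Z_{j-1}$ are zero. By
induction, the $q$-registers hold the binary digits of $r$ after round $r$, and
the level of round $r$ is the exponent of $2$ in $r$. So a path to the target
has exactly $2^n$ rounds, and their levels are determined.

Let $c_r$ be the word guessed in round $r$ of such a path. Let $r<2^n$ have
level $j$. Round $r$ adds $F(c_r)$ to $Z_j$, and round $r+1$ subtracts
$c_{r+1}$. Round $r+2^j$ has a larger level, so it tests $Z_j=0$ after this
subtraction and before the next round of level $j$. By induction over the
rounds of level $j$, we get $c_{r+1}=F(c_r)$. The final vector differs from the
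target vector by a short vector with code zero, so the two are equal by $(*)$.
This gives $c_1=c_{\mathrm{in}}$ and $F(c_{2^n})=c_{\mathrm{acc}}$. Hence there
is at most one path, and only if the input is accepted.

Conversely, guess $c_r=F^{r-1}(c_{\mathrm{in}})$ with the levels above. After
step 1 of a round of level $j$, all $Z$-registers other than $Z_j$ are zero. So
all tests succeed, and the path ends in the target if the input is accepted.
\qed
\end{proof}

\begin{lemma}\label{lem:maltsev}
If $\Gamma$ has a Maltsev polymorphism but no Pixley polymorphism,
satisfiability in $\Tg$ is PSPACE-hard.
\end{lemma}
\begin{proof}
Let $\mathcal F\subseteq D^{D^3}$ be the set of ternary idempotent
polymorphisms, regarded as an algebra on which all idempotent polymorphisms act
coordinatewise. It has a Maltsev operation, so its congruences permute and form
a modular lattice~\cite{BS}.

This lattice is not distributive, by Pixley's argument~\cite{Pix}. Let
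$x,y,z\in\mathcal F$ be the projections, and let $\alpha,\beta,\gamma$ be the
kernels of the maps that send $f$ to $f(x,x,z)$, $f(x,z,z)$ and $f(x,y,x)$. Then
$(x,z)\in\gamma\wedge(\alpha\vee\beta)$. Distributivity and permutability would
give $p\in\mathcal F$ with $(x,p)\in\gamma\wedge\beta$ and
$(p,z)\in\gamma\wedge\alpha$. Such a $p$ is a Pixley operation.

A modular lattice that is not distributive contains a diamond. So there are
congruences $\theta<\alpha_1,\alpha_2,\alpha_3<\delta$ with
$\alpha_i\wedge\alpha_j=\theta$ and $\alpha_i\circ\alpha_j=\delta$ for $i\ne j$.
Write $[a]$ for the $\alpha_3$-class of $a$. Choose a $\delta$-class $C$ and
elements $o,\iota\in C$ with $[o]\ne[\iota]$. For $a,b\in C$, there are
$a',b',c\in C$ with
\[ a\mathrel{\alpha_3}a'\mathrel{\alpha_2}o,\qquad
   b\mathrel{\alpha_3}b'\mathrel{\alpha_1}o,\qquad
   a'\mathrel{\alpha_1}c\mathrel{\alpha_2}b'. \]
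They are determined modulo $\theta$ by $[a]$ and $[b]$, so we can define
$[a]+[b]=[c]$. If $b=o$, we may take $b'=o$ and $c=a'$. If $a=o$, we may take
$a'=o$ and $c=b'$. Hence $[o]$ is a two-sided neutral element. Congruences are
invariant, and by idempotence so are their classes and $\{o\}$. The relation
$\mathit{Add}=\{(a,b,c)\in C^3:[a]+[b]=[c]\}$ is defined from these by
conjunction and existential quantification, so it is invariant too.

Take the graph of Lemma~\ref{lem:dag}, with $K$ pairings. We use arrays
$X_0,\dots,X_K$ and $Y_1,\dots,Y_K$ indexed by its cells. Array $X_0$ holds
$\iota$ at the source and $o$ elsewhere. We require $Y_h[v]=X_K[u]$ if pairing
$h$ has an edge from $u$ to $v$, and $Y_h[v]=o$ if it has no edge into $v$. We
also require $\mathit{Add}(X_{h-1}[v],Y_h[v],X_h[v])$ for all $h$ and $v$. By
Lemma~\ref{lem:def}, this is a formula of polynomial size. Since the graph is
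acyclic, the formula has a solution, which is unique on these cells modulo
$\alpha_3$.

We claim that $[X_K[v]]$ is $[o]$ if no path leads from the source to $v$, and
is $[\iota]$ if exactly one does. This follows by induction along a topological
order. In both cases, each predecessor of $v$ is reached by at most one path. So
all summands at $v$ are $[o]$, except for a single $[\iota]$ in the second case.
Requiring $X_K$ to lie in $[\iota]$ at the target therefore makes the formula
satisfiable if and only if the input is accepted. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:dich}]
If $\Gamma$ has a Pixley polymorphism, membership in NP follows from
Theorems~\ref{thm:pixley}, \ref{thm:sound} and~\ref{thm:term}, and NP-hardness
holds for scalar formulas. Otherwise Lemma~\ref{lem:sigma} or
Lemma~\ref{lem:maltsev} applies. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:bool}]
Line 1 is part of Theorem~\ref{thm:dich}. For the other lines we use the
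following facts from Post's lattice and its relational
counterpart~\cite{ABISV,BRSV}. In line 2, $\Gamma$ is definable from positive
clauses, singletons and equality by conjunction and existential quantification.
In line 3, either $x\oplus y\oplus z$ is a polymorphism, or all idempotent
polymorphisms are monotone. Explicit constraint problems over $\Gamma$, equality
and singletons are then in $\oplus$L or NL, and hence in space $O(\log^2n)$. In
line 4, all nonempty Horn relations or all nonempty dual Horn relations are
invariant, and the explicit problems are in P. In line 5, all nonempty
relations are invariant.

\smallskip\noindent\emph{Upper bounds.}
By Theorem~\ref{thm:term}, it suffices to guess two interpretations and verify
that polynomially many interval systems are solvable. In lines 3, 4 and 5, we
run the algorithm for explicit problems on the exponentially long expansion of
a system, whose bits can be computed on demand. This gives PSPACE, EXP and
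NEXP.

In line 2, rewrite the system using positive clauses, singletons and
equalities. Assign $0$ to the orbits of the equalities that contain a cell
required to be $0$, and assign $1$ to all others. The system is solvable if and
only if this assignment solves it. By Theorem~\ref{thm:aht}(b), the value of a
given cell is computable in polynomial time. So solvability is in coNP, and
satisfiability is in $\Sigma_2^p$.

\smallskip\noindent\emph{Lower bounds.}
Theorem~\ref{thm:dich} covers line 2 and the case of $x\oplus y\oplus z$ in
line~3. In the monotone case, $\le$ is invariant. Require $X[u]\le X[v]$ along
each edge of the graph of Lemma~\ref{lem:dag}, with $1$ at the source and $0$ at
the target. This is satisfiable if and only if there is no path, and PSPACE is
closed under complement.

For line 4, we may assume by duality that Horn relations are invariant. Take a
deterministic one-tape machine with an exponential time bound. Write its
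tableau row by row in one sequence, with rows of width $L$ so large that the
head stays away from their blank margins. The symbol in position $k+L$ is a
function $\Delta$ of the symbols in positions $k-1$, $k$ and $k+1$. Use a
Boolean array $X_a$ for each symbol $a$. Fix the first $L+1$ positions by
polynomially many range constraints. Require
\[ X_a[k-1]\wedge X_b[k]\wedge X_c[k+1]\Rightarrow X_{\Delta(a,b,c)}[k+L] \]
for all $k\ge1$ such that $k+L$ lies in the tableau. The least solution
describes the tableau. Setting $X_a$ to zero for all rejecting symbols $a$ gives
a formula that is satisfiable if and only if the machine accepts.

For line 5, take a nondeterministic machine that halts in exponential time on
all branches. Add an unconstrained array of choice bits, and let the head use
the bit in its own position. Then $\Delta$ also depends on three choice bits,
which enter the premises positively or negatively. These implications are
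invariant, and the formula is satisfiable if and only if some branch accepts.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:stride}]
Under a layout, a strided copy still equates pairs of cells. Without sums, we
can take as $E(Q)$ the equalities between element constants whose cells are
connected. Stride $0$ is expressed by $\cp(a,i,\ca{b[j]},0,n)$, and stride $-1$
gives reversing pairings. So Theorem~\ref{thm:aht} yields membership in NP for
$|\kappa|\le1$. For any $\kappa$, adjacency of two cells is decidable in
polynomial time, so connectivity and hence satisfiability are in PSPACE.

Let $|\kappa|\ge2$. Two applications of $\cp_\kappa$ define the array
$k\mapsto b[\kappa k]$ on all indices. By iterating this and shifting, we can
define $k\mapsto b[\beta k+d]$ for any fixed even power $\beta$ of $\kappa$ and
any $d$. For large enough $\beta$, a polynomial-space computation can be carried
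out by a deterministic machine with polynomially many states and a queue of
polynomial length $n$ over $\beta$ letters. Each step removes the front letter
and appends a letter. The accepting state has no transitions.

Read the queue as a number in base $\beta$, and use a Boolean array $a_q$ for
each state $q$. A transition from $q$ to $q'$ that removes $d$ and appends $d'$
gives the range equality
\[ a_q[d\beta^{n-1}+k]\approx a_{q'}[\beta k+d']\qquad(0\le k<\beta^{n-1}). \]
Require the array of the accepting state to be $\ca\top$, and the cell of the
initial configuration to hold $\bot$. In a graph of out-degree at most one, a
vertex is connected to a sink if and only if it reaches that sink. So the
formula is satisfiable if and only if the machine does not accept. \qed
\end{proof}

\end{document}
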